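\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\kt}{K_t}
\newcommand{\un}{\underline}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title[Skeins and Observables at Roots of Unity]
{Kauffman Bracket Skeins and Observables at Roots of Unity}
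\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Kauffman bracket skein module of a $3$-manifold with
boundary to the observables of lattice gauge field theory, at roots of
unity of every order. They are isomorphic if no nontrivial
$PSL_2(\bC)$-character becomes trivial on the marked boundary component.
This covers the cylinder over every compact oriented surface, including
the closed torus. For knot exteriors the condition is also necessary,
except at fourth roots of unity, and it fails for every hyperbolic knot.
\end{abstract}

\maketitle

\section{Introduction}

In lattice gauge field theory a manifold is replaced by a cell complex.
A field is a quantized function of the holonomies along the edges, the
$2$-cells impose flatness, and an observable is a gauge invariant field.
Every framed link determines an observable, its Wilson operator. For
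quantum $SL_2$ this gives a map $\Phi$ from the Kauffman bracket skein
module to the observables \cite{BFK1}. Bullock, Frohman and
Kania-Bartoszy\'nska \cite{BFK2} proved that $\Phi$ is an isomorphism of
algebras for the cylinder over a surface with nonempty boundary, provided
the parameter $t$ is not a root of unity.

Either hypothesis can be dropped if the other is kept. For a surface with
boundary the fields form a stated skein algebra \cite{Fa,Ko}, and the
excision theorems of \cite{CL1,KQ} remove the restriction on $t$; see
also \cite{BH}. For a generic parameter the theorem holds for closed
surfaces and all semisimple Lie algebras \cite{BFR}, and for
$3$-manifolds \cite{GJS,KM}, where the observables are Habiro's quantum
character variety. The generic proofs use the exactness of taking
invariants, which is lost at a root of unity. There, the observables of
closed surfaces have been studied over the smooth part of the character
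variety \cite{GaJS,Div}. It is also known that other natural maps of
skein modules acquire kernels \cite{CL2}, and that analogues of $\Phi$
for a small quantum group need not be bijective \cite{BH}.

In this paper both hypotheses are dropped. Let $M$ be a compact oriented
$3$-manifold, with the vertex of the lattice on a boundary component
$\Sigma$. At a root of unity $\Phi$ can be localized at the
$PSL_2(\bC)$-characters of $\pi_1(M)$. We show that it is bijective at
every character that is nontrivial on $\Sigma$, and at every character
where the representation variety has the expected dimension
(Theorem~\ref{local}). It follows that $\Phi$ is an isomorphism for all
$t\neq0$ if only the trivial character is trivial on $\Sigma$. In
particular the theorem of \cite{BFK2} holds for every surface and every
parameter (Theorem~\ref{global}).

One would like to remove the condition on $M$ as well, but this is
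impossible. For a knot exterior, and any root of unity with $t^4\neq1$,
the map $\Phi$ is an isomorphism if and only if the knot group has no
irreducible parabolic representation. At such a representation we
determine the image of $\Phi$ (Theorem~\ref{knots}). Thus
Theorem~\ref{local} is sharp for knots. We do not obtain a necessary and
sufficient condition for arbitrary $M$.

Section~\ref{kauffman} fixes notation for skein modules and handles.
Section~\ref{reps} collects the representation theory, and
Section~\ref{lgft} defines fields and observables.
Section~\ref{temperley} uses planar diagrams to treat handlebodies and
the torus. The isomorphism theorems are proved in
Section~\ref{observable}, and the converse for knots in
Section~\ref{exteriors}.

\section{Kauffman Bracket Skein Module}\label{kauffman}

Fix $t\in\bC\setminus\{0\}$ and put $q=t^2$. A \emph{marked manifold} is
a compact, connected, oriented $3$-manifold $M$ with a disk
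$D\subset\partial M$. The component of $\partial M$ containing $D$ is
called $\Sigma$. Any other spherical component is filled with a ball,
which changes none of the modules below. Write $e(M)$ for the Euler
characteristic and $\tau(M)$ for the number of tori in
$\partial M\setminus\Sigma$.

Let $\kt(M;n)$ be spanned by the framed tangles in $M$ ending at $n$
fixed points of $D$, modulo isotopy and the Kauffman bracket relations.
Thus a crossing is $t$ times one smoothing plus $t^{-1}$ times the other,
and a trivial circle is $-q-q^{-1}$. The skein module is
$\kt(M)=\kt(M;0)$.

\begin{fact}[\cite{Prz}]\label{slide}
For an oriented surface $F$, the multicurves without trivial components
form a basis of $\kt(F\times I)$. If $M$ is obtained from $M'$ by
attaching $2$-handles, then $\kt(M;n)$ is the quotient of $\kt(M';n)$ by
slides over these handles.
\end{fact}

Suppose one handle is attached, along a curve $\gamma$ on the marked
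component. Choose an embedded arc $\alpha$ in that component, missing
$\gamma$ and $D$, and a band sum $\alpha'$ of $\alpha$ with $\gamma$. An
ambient isotopy shrinks $\alpha$ to the foot of the band. Hence every
slide can be realized by replacing $\alpha$ with $\alpha'$ in some
tangle. Dragging the ends of $\alpha$ to $D$, we find
\begin{equation}\label{coker}
\kt(M;n)=\coker\bigl(\kt(M';n+2)\to\kt(M';n)\bigr),
\end{equation}
where the map joins the first two ends by $\alpha-\alpha'$.

Build $M$ from collars of its $\tau=\tau(M)$ unmarked tori by adding
handles of index at most two. This gives a chain
\begin{equation}\label{chain}
H\subset M_0\subset M_1\subset\dots\subset M_k=M .
\end{equation}
Here $H=F\times I$ is a handlebody of genus $g$, and $F$ is a boundary
sum of $\tau$ one-holed tori and some annuli. The manifold $M_0$ is
obtained by attaching $2$-handles along the curves in $F\times\{1\}$ that
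cut off these tori. Each $M_j$ is obtained from $M_{j-1}$ by attaching a
$2$-handle along a curve $\gamma_j$. Order the $\gamma_j$ so that each
can be joined to $D$ by a path crossing only later ones. Then $\gamma_j$
lies on the marked component of $\partial M_{j-1}$. All attaching curves
may be taken in $\partial H$, and $e(M)=1-g+\tau+k$.

\section{Representations}\label{reps}

Let $U$ be Lusztig's divided power form of $U_q(sl_2)$, with
\[\Delta\sE=\sE\otimes1+\sK\otimes\sE,\qquad
\Delta\sF=\sF\otimes\sK^{-1}+1\otimes\sF .\]
All $U$-modules are locally finite and graded by integral weights, and
$\sK=q^\mu$ in weight $\mu$. The functors $\Hom$ and $\Ext$ refer to this
category. The finite dimensional modules form a ribbon category $\cC$.
Its $R$-matrix $\cR$ is a diagonal factor, equal to $t^{\pm\mu\nu}$ in
weights $(\mu,\nu)$, times a unipotent factor that moves weight in one
direction between the two tensor factors. We choose the ribbon structure
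so that the standard module $V$ gives the Kauffman bracket. Let $u,v$ be
a weight basis of $V$. The cup $\eta\in V\otimes V$ is a combination of
$u\otimes v$ and $v\otimes u$ with nonzero coefficients.

Let $\un n$ be the quotient of $V^{\otimes n}$ by all cups in adjacent
factors. The sum of the $\un n$ is the quantum plane, with basis
$u^iv^j$, and there are exact sequences
\begin{equation}\label{plane}
0\to\un{n-2}\to\un{n-1}\otimes V\to\un n\to0 .
\end{equation}
In the Grothendieck ring $[\un n]=S_n([V])$, where $S_n$ is the Chebyshev
polynomial of the second kind. Call $t$ \emph{singular} if $t^4$ has
finite order $N\geq2$.

\begin{fact}[\cite{Do2,DPS}]\label{tilt}
Crossingless planar diagrams form a basis of
$\Hom(V^{\otimes n},V^{\otimes n'})$, and $\Ext^i(V^{\otimes n},\bC)=0$
for $i>0$. If $t$ is not singular, every module is semisimple. If $t$ is
singular, then $\sE^N=\sF^N=0$, the modules $\un j$ with $j<N$ are
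simple, and $\St=\un{N-1}$ is a projective summand of $V^{\otimes(N-1)}$.
\end{fact}

The letter $Q$ will denote a tilting module, that is, a summand of a
finite sum of powers of $V$. By Fact~\ref{tilt}, the spaces $\kt(M;n)$
extend additively to a contravariant functor $\kt(M;Q)$. Call a module
$X$ \emph{acyclic} if $\Ext^i(Q,X)=0$ for all $Q$ and all $i>0$. Call it
\emph{good} if it has an exhaustive ascending filtration whose quotients
are tensor products of modules $\un n$. The use of such filtrations in
invariant theory is due to Donkin \cite{Do1}.

\begin{proposition}\label{acyclic}
Let $X$ be acyclic.
\begin{enumerate}
\item[(a)] If $Y$ is good, then $Y\otimes X$ is acyclic. In particular
$Y$ is acyclic.
\item[(b)] Every map $Q\to\un{n_1}\otimes\dots\otimes\un{n_s}\otimes X$
lifts to $V^{\otimes(n_1+\dots+n_s)}\otimes X$.
\item[(c)] A module with a finite left resolution by acyclic modules is
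acyclic, and $\Hom(Q,-)$ keeps the resolution exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Acyclic modules are closed under extensions, filtered colimits and
cokernels of injections. This gives (c). They are closed under tensoring
with $V$ because $V$ is self-dual, and so under tensoring with $\un n$ by
\eqref{plane}. This gives (a). By \eqref{plane} the kernel of
$V^{\otimes(n_1+\dots+n_s)}\to\bigotimes\un{n_i}$ is good, so (b) follows
from (a).
\end{proof}

Let $A$ be the span of the matrix coefficients of $\cC$, with the adjoint
action of $U$ and the braided product. The coefficients of $W\in\cC$ form
an invertible matrix $L_W\in\End(W)\otimes A$, and the counit
$\varepsilon:A\to\bC$ sends $L_W$ to the identity. The quantum trace of
$L_W$ is central and depends only on $[W]$. Write $m$ for the quantum
trace of $L_V$, and $A_n$ for the span of the coefficients of
$V^{\otimes n}$.

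\begin{fact}[see \cite{Ma}]\label{braided}
\mbox{}
\begin{enumerate}
\item[(a)] $A=\bigcup_n(A_n\oplus A_{n+1})$, and
$A_n/A_{n-2}\cong\un n\otimes\un n$.
\item[(b)] The algebra $B=\bigoplus_nA_nz^n\subset A[z]$ of braided
matrices is quadratic on the four entries of $zL_V$, and has a
Poincar\'e--Birkhoff--Witt basis of ordered monomials.
\item[(c)] Suppose $q^2\neq1$. One diagonal entry $a$ of $L_V$ satisfies
$aA=Aa$, and modulo $a$ the product of the off-diagonal entries is a
nonzero scalar. The map $L_V\mapsto\cR_{12}\cR_{21}$ identifies
$A[a^{-1}]$ with $U_q(sl_2)$ without divided powers. It sends $-m$ to the
Casimir element, and the off-diagonal entries to $\sE$ and $\sF$, up to
scalars and powers of $\sK$.
\end{enumerate}
\end{fact}

By (a), the modules $A$ and $A_n$ are good. By (b) and Priddy's theorem
\cite{Pri}, $B$ is Koszul with Hilbert series $(1-s)^{-4}$. Hence
\begin{equation}\label{tor}
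\Tor^B_*(B/B_+,B/B_+)\ \text{vanishes in internal degrees above $4$.}
\end{equation}

For the rest of this section $t$ is singular. Let $G=PSL_2(\bC)$. For a
module $X$ with even weights put
\[X^0=\{x\in X: \sE x=\sF x=0,\ \sK x=x\}.\]
This is a submodule, with weights in $2N\bZ$. Let $\cC_0\subset\cC$
consist of the modules with even weights for which $X=X^0$.

\begin{fact}[{\cite[Chapter 35]{Lu}}]\label{frob}
The quantum Frobenius map identifies $\cC_0$ with the tensor category of
finite dimensional rational representations of $G$.
\end{fact}

If one factor lies in $\cC_0$, then $\cR$ reduces to its diagonal part.
So objects of $\cC_0$ have trivial twist and trivial double braiding with
all of $\cC$, and they braid with modules of even weights by the flip.
The adjoint representation $\Ad$ of $G$ has weights $2N,0,-2N$. Therefore
\begin{equation}\label{cheb}
[\Ad]-3=([V]^2-4)\,[\St]^2 .
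\end{equation}
The coefficients of $\cC_0$ span a central subalgebra $Z_0=\bC[G]$ of
$A$. Let $h$ be the entry of $L_V$ of weight $2$. The weight $2n$ part of
$A_n$ is the line spanned by $h^n$. So $h^{N-1}$ is a corner coefficient
of $\St$, and $h^{2N}\in Z_0$ is a corner coefficient of $\Ad$. The same
holds for the entry of weight $-2$.

\begin{proposition}\label{simple}
The $Z_0$-module $A$ is finitely generated and projective. A simple
$A$-module on which $Z_0$ acts through $\varepsilon$ is some $\un j$,
$j<N$, with $L_V$ acting as $\pm\cR_{12}\cR_{21}$.
\end{proposition}

\begin{proof}
The braiding does not affect multiplication by $Z_0$. So $A$ is
isomorphic, as a $Z_0$-module, to the usual coordinate ring of quantum
$SL_2$. Quantum $2\times2$ matrices are finite and free over the
polynomial ring on the $2N$-th powers of the generators, which maps into
$Z_0$. Dividing by the central nonzerodivisor $\det_q-1$ leaves a
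Cohen--Macaulay module of dimension $3$. It is projective because $Z_0$
is regular of dimension $3$.

On a simple module as in the statement, the off-diagonal entries are
nilpotent. By Fact~\ref{braided}(c), $a$ acts invertibly and we have a
simple highest weight module of $U_q(sl_2)$. If $\sK=\lambda$ on its
highest weight vector, then $m=-q\lambda-q^{-1}\lambda^{-1}$. By
\eqref{cheb}, $(m^2-4)S_{N-1}(m)^2=0$. Hence $\lambda^{2N}=1$, that is,
$\lambda=\pm q^j$ with $0\le j<N$. These are the highest weights of the
listed modules.
\end{proof}

\section{Lattice Gauge Field Theory}\label{lgft}

We use the description of fields by stated graphs \cite{GJS,BFR,BH}. The
space of fields $\cF(M)$ is spanned by pairs $(\Gamma,w)$. Here $\Gamma$
is a $\cC$-colored ribbon graph in $M$ with ends on $D$, and $w$ is a
vector in the tensor product of the colors of the ends. The relations are
linearity in $w$, isotopy, the Reshetikhin--Turaev relations in balls,
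and the rule that a coupon next to $D$ may be erased and applied to $w$.
The gauge algebra $U$ acts on $w$. The observables are the invariants
\[\cO(M)=\cF(M)^U .\]
Coloring tangles by $V$ gives natural maps
\[\Phi_Q:\kt(M;Q)\to\Hom(Q,\cF(M)),\]
and $\Phi:\kt(M)\to\cO(M)$ is the case $Q=\bC$.

Let $H=F\times I$, where $F$ is a disk with $g$ bands and $D$ lies over
an arc in the boundary of the disk. Cutting graphs across the bands gives
$\cF(H)=A^{\otimes g}$. Stacking is the product of fields on the lattice
with one vertex and $g$ edges, and boundary sum of surfaces corresponds
to braided tensor product. When $t$ is not a root of unity, $\cO(H)$ and
$\Phi$ are those of \cite{BFK2}.

If a subsurface $F\subset\Sigma$ meets $D$ in an arc of its boundary,
then $\cF(F\times I)$ acts on $\cF(M)$ by inserting graphs in a collar.
The action map is $U$-linear. In particular a simple closed curve in
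$\Sigma$, joined to $D$ by a path, gives an action of $A$. If $M$ is
obtained from $M'$ by attaching a $2$-handle along this curve, sliding
gives
\begin{equation}\label{flat}
\cF(M)=\cF(M')/(\ker\varepsilon)\cF(M') .
\end{equation}
This is the flatness condition for the new $2$-cell. The entries of $L_V$
generate $A$, so it suffices to slide strands colored by $V$. Thus
$\cF(M)$ is the cokernel of the map
$V\otimes V\otimes\cF(M')\to\cF(M')$ that inserts $\alpha-\alpha'$. The
maps $\Phi_Q$ carry the map in \eqref{coker} to the one induced by this
insertion.

Now let $t$ be singular, and let $M$ be obtained from $H$ by attaching
$2$-handles. Put
\[Z=Z_0^{\otimes g}=\bC[G^g],\qquad
R(M)=\Hom(\pi_1(M),G)\subset G^g .\]
A graph colored by $\cC_0$ passes freely through all other graphs. So $Z$
acts on $\cF(M)$ by superposition, commuting with $\sE,\sF,\sK$ and with
insertions in the collar. The $Z$-module $\cF(M)$ is finitely generated
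and supported on $R(M)$, and $\cF(H)$ is projective by
Proposition~\ref{simple}. This is the Frobenius action of
\cite{BW,BL,GaJS}. Restricting it to $PSL_2$ lets us treat all orders of
$t$ at once.

For a knot $\gamma$ let $f_\gamma\in Z^G$ be the function
$\rho\mapsto\tr^2\rho(\gamma)-4$. By \eqref{cheb},
\begin{equation}\label{thread}
f_\gamma\ \text{acts by inserting the cable}\
(\gamma^2-4)\,S_{N-1}(\gamma)^2 .
\end{equation}
A \emph{character} $\chi$ is a maximal ideal of $Z^G$, and a subscript
$\chi$ denotes localization. Each character comes from a unique closed
orbit $G\rho\subset G^g$. A $G$-stable closed subset of $G^g$ survives
localization at $\chi$ exactly when it contains $\rho$. The character of
a representation of a group is \emph{trivial} if it is that of the
trivial representation, or equivalently if all $f_\gamma$ vanish on it.

\section{Temperley--Lieb Theory}\label{temperley}

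The first proposition is essentially known \cite{CL1,KQ,BH}. We include a
proof of the form we need.

\begin{proposition}\label{handlebody}
For a handlebody $H$ and any $t\ne0$, every $\Phi_Q$ is bijective.
\end{proposition}

\begin{proof}
Take $Q=V^{\otimes n}$, and filter both sides by the number of strands in
the bands. By Fact~\ref{braided}(a), the quotients of $\cF(H)$ are sums
of modules $\bigotimes\un{n_i}$, with one factor for each end of a band.
The corresponding quotient of $\kt(H;n)$ is spanned by the planar
diagrams in the disk in which no arc returns to the band end it came
from. By Fact~\ref{tilt} and Proposition~\ref{acyclic}(b), these diagrams
span $\Hom(Q,\bigotimes\un{n_i})$. The dimension of this space is
independent of $t$, by \eqref{plane} and acyclicity. For generic $t$ the
Jones--Wenzl idempotents show that it equals the number of diagrams. So
the diagrams form a basis for every $t$. Since $\Hom(Q,-)$ is exact on
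good modules, the claim follows.
\end{proof}

For $M$ obtained from $H$ by attaching $2$-handles, \eqref{coker} now
gives
\begin{equation}\label{present}
\kt(M;Q)=\coker\Bigl(\bigoplus\Hom(Q,V^{\otimes2}\otimes\cF(H))
\to\Hom(Q,\cF(H))\Bigr),
\end{equation}
with one summand for each handle. Hence $\Phi_Q$ is bijective when $Q$ is
projective. In particular $\Phi$ is bijective when $t$ is not singular.
For singular $t$, \eqref{present} makes $\kt(M;Q)$ a $Z^G$-module. The
maps $\Phi_Q$ are $Z^G$-linear, and \eqref{thread} holds for skeins too.

\begin{proposition}\label{steinberg}
Let $t$ be singular, and let $\lambda$ be a link in a collar of
$\Sigma\setminus D$ with a component colored by $\St$. Insertion of
$\lambda$ annihilates the kernel and cokernel of $\Phi$.
\end{proposition}

\begin{proof}
Cut that component open and drag its ends to $D$. This factors the
insertion through $\kt(M;Q)$ on one side and through $\Hom(Q,\cF(M))$ on
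the other, where $Q=\St\otimes\St$. As $Q$ is projective, $\Phi_Q$ is
bijective.
\end{proof}

We turn to the torus $\bT$. Let $\bT_0$ be a disk with two bands. Number
the band ends $1,2,3,4$ along the top of the disk, so that the first band
joins $1$ to $3$ and the second joins $2$ to $4$. Put the marking at the
bottom, and let $\cL=\cF(\bT_0\times I)$.

A curve parallel to $\partial\bT_0$ runs twice through each band. It
meets the disk in four chords $[12]$, $[23]$, $[34]$, $[14]$. Any two
points cut it into two arcs, which can serve as $\alpha$ and $\alpha'$ in
\eqref{coker}. Cut at the midpoints of $[23]$ and $[14]$, and let
$r:V\otimes V\to\cL$ be the difference of the two arcs. Then
$\cF(\bT\times I)=\cL/r(V\otimes V)\cL$. In the plane of the disk the cut
points lie one above the other. One arc reaches them from the right and
the other from the left, so their ends differ by a half twist. Up to an
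automorphism of $V\otimes V$, therefore,
\begin{equation}\label{r}
r(w)=\eta\otimes w-\kappa\,\sigma(w)\otimes\eta\ \in\
V^{\otimes4}\subset\cL ,
\end{equation}
where $\sigma$ is a single crossing and $\kappa\neq0$.

Two nested cups give an invariant element of $\un2\otimes A_1$. Placing
$A_1$ in the first or the second band, we get invariants
$s_1,s_2\in\un2\otimes\cL$. The next result quantizes the Hilbert--Burch
resolution of the variety of commuting pairs.

\begin{proposition}\label{torus}
For any $t\neq0$, the map $r$ factors through $\un2$, and the sequence
\[0\to\cL\oplus\cL\xrightarrow{d_2}\un2\otimes\cL\xrightarrow{d_1}\cL
\to\cF(\bT\times I)\to0\]
is exact, where $d_2(y,y')=s_1y+s_2y'$ and $d_1(w\otimes y)=r(w)y$.
\end{proposition}

\begin{proof}
Each of $r(\eta)$, $d_1(s_1)$, $d_1(s_2)$ is the Wilson operator of a
skein that vanishes in $\bT\times I$ and runs only once through one of
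the bands. Expand this skein in multicurves on $\bT_0$. None of them has
a boundary parallel component, so they remain independent in
$\kt(\bT\times I)$, by Fact~\ref{slide}. Hence the skein is zero. Thus
$r$ factors through $\un2$ and $d_1d_2=0$.

It suffices to prove exactness at the first two terms after passing to
the graded algebra $\gr\cL$. Its part with $a$ strands in the first band
and $b$ in the second is
\[\gr_{a,b}\cL=\un a\otimes\un b\otimes\un a\otimes\un b .\]
This has a basis of monomials in $u_i,v_i$, where $i$ is the position of
the factor. Up to nonzero scalars, multiplication is that of the braided
tensor product of four quantum planes. Order the monomials of each degree
lexicographically by the exponents of $u_1,u_2,u_3,u_4$. After exchanging
the names $u$ and $v$ if necessary, the off-diagonal terms of the
braiding lower this order. So, as in \cite{LY}, the leading monomial of a
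product is the commutative product of the leading monomials.

Suppose $s_1y+s_2y'=0$ with $y,y'$ homogeneous and not both zero. The
components along $u^2,v^2\in\un2$ show that both are nonzero, and that
their leading monomials $\mu,\mu'$ satisfy
\[v_1v_3\mu=v_2v_4\mu',\qquad u_1u_3\mu=u_2u_4\mu' .\]
This is impossible, so $\gr d_2$ is injective.

By \eqref{r}, the leading monomials of $r(u\otimes u)$, $r(v\otimes u)$
and $r(v\otimes v)$ are
\begin{equation}\label{lead1}
u_1u_2u_3v_4,\qquad u_1v_2u_3v_4,\qquad u_1v_2v_3v_4 .
\end{equation}
Now move the cut point on $[23]$ through the second band to $[34]$. This
amounts to stacking $r$ over a strand through that band and joining one
end of each. So the new difference of arcs lies in $d_1(\un2\otimes A_1)$,
with $A_1$ in the second band. One of the new arcs has degree $(1,0)$.
The other has degree $(1,2)$, contains the chords $[12]$ and $[23]$, and
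has both ends at position $4$. With any states it therefore lies in the
image of $\gr d_1$. Its leading monomials are $u_1u_2v_2v_3$ times an
arbitrary quadratic monomial in $u_4,v_4$. Moving the cut point to $[12]$
instead gives $u_2u_3v_3v_4$ times an arbitrary quadratic monomial in
$u_1,v_1$. Hence every monomial of $\gr\cL$ divisible by one of
\eqref{lead1}, or by one of
\begin{equation}\label{lead2}
u_1u_2v_2v_3,\qquad u_2u_3v_3v_4,
\end{equation}
is a leading monomial of the image.

Let $a,b\geq1$, since otherwise the first two terms vanish. Count the
remaining monomials of degree $(a,b)$ according to whether they contain
both $u_1$ and $v_4$, only $u_1$, only $v_4$, or neither. The cokernel of
$\gr d_1$ has dimension at most
\[ab+a(2a+b+1)+b(a+2b+1)+(a+1)(b+1).\]
The Euler characteristic of the three-term complex in this degree is
\[(a+1)^2(b+1)^2-3a^2b^2+(a-1)^2b^2+a^2(b-1)^2 .\]
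Both numbers equal $2(a+b)^2+2(a+b)+1$. Since $\gr d_2$ is injective, the
middle homology vanishes.
\end{proof}

\section{Observables and the Kauffman Bracket Skein Module}
\label{observable}

Let $t$ be singular, and let $\rho\in G^g$ have closed orbit and
character $\chi$. Say that a manifold $M$, obtained from $H$ by attaching
$2$-handles, is \emph{$p$-regular at $\chi$} if the following hold:
$\cF(M)_\chi$ is acyclic, its projective dimension over $Z_\chi$ is at
most $p$, and every $\Phi_Q$ is bijective after localization at $\chi$.

\begin{proposition}\label{step}
Let $M'$ be $p$-regular at $\chi$, and let $M$ be obtained by attaching a
$2$-handle along a curve $\gamma$ on its marked component. Suppose every
component of $R(M)$ through $\rho$ has codimension at least $p+3$ in
$G^g$. Then $M$ is $(p+3)$-regular at $\chi$.
\end{proposition}

\begin{proof}
Put $X=\cF(M')_\chi$ and $Y=X[z^{\pm1}]$. The curve $\gamma$ makes $X$ an
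$A$-module, and so makes $Y$ a $B$-module. Let $\bC_\varepsilon$ be the
$B$-module on which $az^n$ acts by $\varepsilon(a)$. The bar complex with
terms $B_+^{\otimes i}\otimes Y$ computes $\Tor^B_*(\bC_\varepsilon,Y)$.
Filter it by total degree in $B_+^{\otimes i}$. The two outer faces lower
this degree. So the graded complex is the bar complex for
$\Tor^B_*(B/B_+,B/B_+)$, tensored with $Y$. By \eqref{tor}, the
subcomplex of degree at most $4$,
\[C:\qquad0\to C_4\to C_3\to C_2\to C_1\to C_0=Y,\]
has the same homology as the whole. Each $C_i$ is the tensor product of
$Y$ with a finite dimensional good module. It is therefore acyclic, and
has projective dimension at most $p$ over the regular ring
$Z_\chi[z^{\pm1}]$.

A central element of $B$ acts on $\Tor$ in the same way through either
argument. Apply this to $z^2$, and to $fz^n$ with $f\in Z_0\cap A_n$. It
shows that the homology of $C$ is supported where $z=\pm1$ and the
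holonomy of $\gamma$ is trivial. This is $R(M)\times\{\pm1\}$, which has
codimension at least $p+4$.

Suppose $C$ has homology in positive degrees, and localize at a minimal
prime of the support of that homology. The homology in positive degrees
now has finite length. Each $C_i$ has depth at least $4$, by the
Auslander--Buchsbaum formula. The acyclicity lemma \cite[Lemme~1.8]{PS}
says that a finite complex with $\operatorname{depth}C_i\geq i$, whose
homology in positive degrees has finite length, is exact in positive
degrees. This contradiction shows that $C$ is a resolution of
$\bC_\varepsilon\otimes_BY$.

That module is the direct sum of its parts with $z=1$ and $z=-1$. By
\eqref{flat} the first is $\cF(M)_\chi$. It is acyclic by
Proposition~\ref{acyclic}(c). Its projective dimension is at most $p+4$
over $Z_\chi[z^{\pm1}]$, and hence at most $p+3$ over $Z_\chi$. Applying
$\Hom(Q,-)$ to the resolution and setting $z=1$, we get
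\[\Hom(Q,\cF(M)_\chi)=\coker\Bigl(\bigoplus_{n=1}^4
\Hom(Q,A_n\otimes X)\to\Hom(Q,X)\Bigr),\]
where the map is induced by $a\otimes x\mapsto ax-\varepsilon(a)x$. By
Fact~\ref{braided}(a), Proposition~\ref{acyclic}(b) and induction on $n$,
every map $Q\to A_n\otimes X$ lifts to
$\bigoplus_{i\le n}V^{\otimes2i}\otimes X$. Since $M'$ is regular, a map
to the $i$-th summand is a localized skein, and its image in
$\Hom(Q,X)=\kt(M';Q)_\chi$ is a slide of $i$ parallel strands over the
handle. By \eqref{coker} all slides already occur for $n=1$. So the
cokernel is $\kt(M;Q)_\chi$.
\end{proof}

\begin{theorem}\label{local}
Let $M$ be a marked manifold and $t$ a root of unity with $t^4\neq1$. Let
$\rho\in R(M)$ have closed orbit and character $\chi$. Then
$\Phi:\kt(M)_\chi\to\cO(M)_\chi$ is an isomorphism if either
\begin{enumerate}
\item[(a)] the restriction of $\chi$ to $\pi_1(\Sigma)$ is nontrivial, or
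\item[(b)] $\dim_\rho R(M)\le3-3e(M)+\tau(M)$.
\end{enumerate}
Both modules vanish at characters that do not come from $R(M)$.
\end{theorem}

\begin{proof}
In case (a), choose a loop $\gamma$ in $\Sigma\setminus D$ with
$f_\gamma(\rho)\neq0$. By \eqref{thread} and Proposition~\ref{steinberg},
$f_\gamma$ annihilates the kernel and cokernel of $\Phi$. It is a unit at
$\chi$.

In case (b), use the chain \eqref{chain}. We have
$\cF(H)=\cL^{\otimes\tau}\otimes A^{\otimes(g-2\tau)}$. Tensoring $\tau$
copies of the resolution in Proposition~\ref{torus} with
$A^{\otimes(g-2\tau)}$ gives a resolution of $\cF(M_0)$ of length
$2\tau$. Its terms are good, and projective over $Z$. By
Proposition~\ref{acyclic}(b), replacing $V^{\otimes2}$ with $\un2$ in
\eqref{present} does not change the cokernel. So
Proposition~\ref{acyclic}(c) shows that $M_0$ is $2\tau$-regular.

The hypothesis says that $R(M)$ has codimension at least $2\tau+3k$ at
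$\rho$. Locally $R(M)$ is cut out of $R(M_j)$ by $3(k-j)$ equations. So
$R(M_j)$ has codimension at least $2\tau+3j$ at $\rho$. By
Proposition~\ref{step} and induction, $M_j$ is $(2\tau+3j)$-regular at
$\chi$. Take $j=k$.

Finally, suppose a closed orbit $G\rho$ lies outside $R(M)$. Then
$\rho(\gamma)\neq1$ for some attaching curve $\gamma\subset\partial H$.
Attach only this handle to $H$. The fields of the resulting manifold
vanish at $\chi$, and by Proposition~\ref{step} so does its skein module.
The fields and the skein module of $M$ are quotients of these.
\end{proof}

\begin{theorem}\label{global}
Let $M$ be a marked manifold. Suppose that the only
$PSL_2(\bC)$-character of $\pi_1(M)$ with trivial restriction to
$\pi_1(\Sigma)$ is the trivial one. Then $\Phi:\kt(M)\to\cO(M)$ is an
isomorphism for every $t\in\bC\setminus\{0\}$.

In particular, let $F$ be any compact, connected, oriented surface, with
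or without boundary. For every $t\neq0$ the product of fields makes
$\cO(F\times I)$ an algebra, and $\Phi:\kt(F\times I)\to\cO(F\times I)$
is an isomorphism of algebras.
\end{theorem}

\begin{proof}
By \eqref{present} we may assume that $t$ is singular. By
Theorem~\ref{local}, it is enough to verify (b) at the trivial
representation.

Use cohomology with complex coefficients. A nonzero class in
$H^1(M,\Sigma)$ would exponentiate to diagonal representations violating
the hypothesis. So $H^1(M,\Sigma)=0$. Let
$\Sigma'=\partial M\setminus\Sigma$ have $s$ components. By duality
$H^2(M,\Sigma')=0$. Thus $H^1(M)\to H^1(\Sigma')$ is onto and
$b_2(M)\le s$, so that $b_1(M)\le1-e(M)+s$.

The tangent cone of $R(M)$ at the trivial representation lies in
$H^1(M)\otimes sl_2$. On a component of $\Sigma'$ of genus $n$, its
elements satisfy the quadratic part of the surface relation,
\[[x_1,y_1]+\dots+[x_n,y_n]=0 .\]
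This equation is linear in the $y_i$. It has rank $3$, $2$ or $0$
according as the $x_i$ span at least a plane, a line, or zero. The
corresponding sets of solutions have dimensions $6n-3$ (for $n\geq2$),
$4n$ and $3n$. So the solutions have codimension $3$ if $n\geq2$, and
codimension $2$ if $n=1$. The dimension of the tangent cone is therefore
at most
\[3b_1(M)-3s+\tau(M)\le3-3e(M)+\tau(M).\]

For $M=F\times I$ the hypothesis holds because $\pi_1(\Sigma)$ maps onto
$\pi_1(M)$. If $F$ has boundary, both products are given by stacking. If
$F$ is closed, remove a disk to get $F_0$. Then $\Phi$ identifies
$\cO(F_0\times I)\to\cO(F\times I)$ with the surjective algebra map
$\kt(F_0\times I)\to\kt(F\times I)$. So the product of fields descends,
and $\Phi$ preserves it.
\end{proof}

\section{Knot Exteriors}\label{exteriors}

In this section $t$ is singular, $\partial M$ is a torus, and
$H_2(M;\bZ/2)=0$. Put $X=\cF(M)$. For $\rho\in R(M)$, let $\fn\subset Z$
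be its maximal ideal. We first show that there are fields over every
representation. For related results, with restrictions on the order of
$t$, see \cite{FKL,Wa}.

\begin{proposition}\label{nonzero}
For every $\rho\in R(M)$ we have $X/\fn X\neq0$.
\end{proposition}

\begin{proof}
In \eqref{chain} we have $M_0=H$, and each $\gamma_j$ is nonseparating in
$\partial M_{j-1}$. The claim holds for $H$. Assume that the finite
dimensional space $Y=\cF(M_{j-1})/\fn\cF(M_{j-1})$ is nonzero, and let
$A$ act on it along $\gamma_j$. By \eqref{flat}, we need a nonzero
functional $\phi$ on $Y$ with $(1\otimes\phi)L=1\otimes\phi$, where
$L=L_V$.

Since $\rho(\gamma_j)=1$, Proposition~\ref{simple} gives a quotient
$Y\to W$, with $W\in\cC$ self-dual, on which $L$ acts as
$\pm\cR_{12}\cR_{21}$. Realize $\gamma_j$ as one band of a one-holed
torus in $\partial M_{j-1}$, and let $L'$ be the matrix $L_W$ of the
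other band. With the bands in the appropriate order, the exchange
relation of the lattice \cite{AS,BFR} reads
\[\cR_{12}L_{13}\cR_{21}L'_{23}=L'_{23}\cR_{12}L_{13}\cR_{12}^{-1}
\qquad\text{on }V\otimes W\otimes Y .\]
On the quotient $V\otimes W\otimes W$, the operator
$\cR_{12}L_{13}\cR_{21}$ is $\pm$ the double braiding of $V$ with the
tensor product of the other two factors. An invariant pairing on $W$
therefore gives a nonzero functional $\psi$ on $W\otimes Y$ with
$(1\otimes\psi)\cR_{12}L_{13}\cR_{21}=\pm1\otimes\psi$. Then
$\psi'=\psi L'$ is nonzero and satisfies
\[(1\otimes\psi')\cR_{12}L_{13}\cR_{12}^{-1}=\pm1\otimes\psi' .\]
Filter $W$ by weights so that $\cR_{12}$ is triangular, and restrict
$\psi'$ to the first step on which it is nonzero. We obtain a functional
$\phi\neq0$ on $Y$ with
$(1\otimes\phi)\Lambda L\Lambda^{-1}=\pm1\otimes\phi$, for a diagonal
$\Lambda\in\End(V)$. Hence $(1\otimes\phi)L=\pm1\otimes\phi$.

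It remains to correct the sign. As $H_2(M;\bZ/2)=0$, some class in
$H^1(M_{j-1};\bZ/2)$ is nonzero on $\gamma_j$. Multiply each graph by the
sign that this class assigns to its edges of odd weight. This is a
$Z$-linear automorphism of $\cF(M_{j-1})$ that changes $L$ to $-L$.
Compose $\phi$ with it if necessary.
\end{proof}

Let $A$ act on $X$ along an essential simple closed curve in
$\partial M$. The central element $m$ acts by inserting this curve, which
we also call $m$. The next proposition is an elementary form of Kostant's
Whittaker reduction \cite{Kos}.

\begin{proposition}\label{whittaker}
Suppose that $h^{2N}\notin\fn$, so that $h$ acts invertibly on the
localization $X_\fn$.
\begin{enumerate}
\item[(a)] If $x\in X_\fn$ has $\sE x=0$ and $\sK x=x$, then
$x\in X^0_\fn$.
\item[(b)] $X_\fn=A\,X^0_\fn$.
\item[(c)] Every $U$-linear map $\St\otimes\St\to X$ sends the invariant
line into $S_{N-1}(m)X^0_\fn$.
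\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $x\in X$ has weight in $2N\bZ$. Then
$\sE\sF x=0$ as well. So the double braiding on $V\otimes X$, and also
its inverse, has the form
\[w\otimes x\mapsto w\otimes x+\kappa\,\sE w\otimes\sF x,
\qquad\kappa\neq0 .\]
Let $m'$ be the curve obtained by pushing $m$ across $D$. Inserting $m'$
is the same as inserting $m$ with one strand made to encircle the ends of
$x$. By the formula above, $m'x=mx+\kappa'h\sF x$ with $\kappa'\neq0$.
Since $\partial M$ is a torus, $m$ and $m'$ are isotopic in
$\partial M\setminus D$. Hence $h\sF x=0$, and $\sF x=0$ in $X_\fn$.

For the other parts, let $w_+,w_-$ be highest and lowest weight vectors
of $\St$, and put $w=w_+\otimes w_+$. Then $\sE^{N-1}(w_-\otimes w_+)$ is
a nonzero multiple of $w$. The vector $\sF^{N-1}w$ is nonzero, since it
involves $w_-\otimes w_+$. It has weight zero and is killed by $\sF$. It
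is killed by $\sE$ because $\sE\sF^{N-1}w=[N][N-1]\sF^{N-2}w$ and the
quantum integer $[N]$ is zero. Higher divided powers kill it for reasons
of weight. So it spans the invariant line. The coefficient map
$\St\otimes\St\to A$ sends $w$ to $h^{N-1}$ and this line to
$\bC\,S_{N-1}(m)$, up to normalization. Thus
\begin{equation}\label{hN}
h^{N-1}\in\sE^{N-1}A,\qquad\sF^{N-1}(h^{N-1})\in\bC\,S_{N-1}(m).
\end{equation}

(b) The eigenvalues of $\sK$ on $X_\fn$ are powers of $q^2$. The operator
$h$ preserves $\ker\sE$ and multiplies these eigenvalues by $q^2$. So (a)
gives $\ker\sE\subset AX^0_\fn$. Now suppose $\sE^{j+1}x=0$, with
$0<j<N$. By \eqref{hN}, choose $a\in A$ with $\sE^ja=h^{N-1}$. Put
$x'=h^{1-N}\sE^jx\in\ker\sE$. Then $\sE^j(x-ax')=0$. Since $\sE^N=0$,
induction on $j$ proves (b).

(c) Let $y$ be the image of $w$. By (a), $x=h^{1-N}y$ lies in $X^0_\fn$.
Hence $\sF^{N-1}y=\sF^{N-1}(h^{N-1})\,x$, and \eqref{hN} applies.
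\end{proof}

Here a representation is irreducible if it fixes no point of the
projective line, and the identity does not count as parabolic.

\begin{theorem}\label{knots}
Let $t^4$ have finite order $N\geq2$. Suppose that $\partial M$ is a
torus and $H_2(M;\bZ/2)=0$. Let $\chi$ be the character of an irreducible
$\rho\in R(M)$ that sends a simple closed curve $m\subset\partial M$ to a
parabolic element. Then
\[\Phi\bigl(\kt(M)_\chi\bigr)=S_{N-1}(m)\,\cO(M)_\chi\neq\cO(M)_\chi .\]
Consequently, for the exterior of a knot in $S^3$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ is an isomorphism;
\item[(ii)] the Wilson operators span the observables;
\item[(iii)] no irreducible representation of the knot group in
$PSL_2(\bC)$ sends the meridian to a parabolic element.
\end{enumerate}
They fail for every hyperbolic knot.
\end{theorem}

\begin{proof}
The orbit of $\rho$ is closed, since $\rho$ is irreducible. Its
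stabilizer is finite and centralizes a parabolic element, so it is
trivial. Since $h^{2N}$ is a corner coefficient of $\Ad\,\rho(m)$, we may
conjugate $\rho$ so that $h^{2N}\notin\fn$. Put $S=S_{N-1}(m)$ and
$\bar X=X^0/SX^0$. By Fact~\ref{frob}, $\bar X$ is a finitely generated
$G$-equivariant $Z$-module. As $G$ is reductive,
$\bar X^G=\cO(M)/S\cO(M)$.

First we find the image. By Proposition~\ref{steinberg} it contains
$S\cO(M)$. Conversely, let $\lambda$ be a link, and choose a knot
$\gamma$ in $M$ with $f_\gamma(\rho)\neq0$. By \eqref{thread},
$f_\gamma\lambda$ is a combination of links with a component colored by
$\St$. Drag that component to $D$ and cut it open. This exhibits the
Wilson operator of each such link as the image of an invariant vector of
$\St\otimes\St$. By Proposition~\ref{whittaker}(c), the class of
$\Phi(\lambda)$ in $\bar X$ vanishes in $\bar X_\fn$. Its support is
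closed, $G$-stable and misses $\rho$. So the class vanishes at $\chi$,
which proves the equality.

Next we show that $S$ is not invertible on $Y=X/\fn X$. Suppose it is.
Since $f_m(\rho)=0$, \eqref{thread} gives $m^2=4$ on $Y$. Let $\ell$ be
an entry of the matrix $L_V$ of a curve in $\partial M$ meeting $m$ once.
Resolving one crossing gives
\[tm\ell-t^{-1}\ell m=(q-q^{-1})\ell',\qquad
t\ell'm-t^{-1}m\ell'=(q-q^{-1})\ell,\]
where $\ell'$ is a Dehn twist of $\ell$ along $m$. Eliminating $\ell'$,
\[m^2\ell-(q+q^{-1})m\ell m+\ell m^2+(q-q^{-1})^2\ell=0 .\]
So each block of $\ell$ between the eigenspaces $m=\pm2$ is annihilated
by one of the numbers $(q+q^{-1}\pm2)^2$. These are nonzero because
$q^2\neq1$. Thus all entries of an invertible matrix act as zero on $Y$,
contradicting Proposition~\ref{nonzero}.

It follows that $SX_\fn\neq X_\fn$. Since $S$ is central in $A$,
Proposition~\ref{whittaker}(b) gives $\bar X_\fn\neq0$, and so
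$\bar X/\fn\bar X\neq0$. The restriction of $\bar X$ to the free closed
orbit of $\rho$ is $\bC[G]\otimes\bar X/\fn\bar X$. By reductivity,
$\bar X^G$ maps onto $\bar X/\fn\bar X$. Hence $\bar X^G_\chi\neq0$,
which is the inequality.

Now let $M$ be a knot exterior. Clearly (i) implies (ii), and we have
just shown that (ii) implies (iii). Suppose that a representation has a
nontrivial character which is trivial on $\partial M$. The meridian
normally generates the knot group, so its image is not the identity and
must be parabolic. The representation is irreducible, since a reducible
character factors through $H_1(M)$, which the meridian generates. So
(iii) implies the hypothesis of Theorem~\ref{global}, and hence (i).
Finally, the holonomy of a complete hyperbolic structure violates (iii).
\end{proof}

\end{document}
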